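\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem*{theor*}{Theorem}
\newtheorem{lemm}{Lemma}
\theoremstyle{remark}
\newtheorem*{rem*}{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\ep}{\epsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ee}{\mathbf{e}}
\DeclareMathOperator{\ini}{in}
\DeclareMathOperator{\ord}{ord}

\begin{document}

\title[$L^p$ control of the maximal singular integral]{$L^p$ control of the maximal singular integral\\ for kernels without parity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $T$ be a smooth homogeneous Calder\'on--Zygmund operator whose kernel is real but not necessarily even or odd. For $1<p<\infty$, $p\neq2$, we determine when the maximal singular integral satisfies $\|T_*f\|_p\lesssim\|Tf\|_p$. The answer is a non-degeneracy condition on the symbol along monomial curves, and it does not depend on $p$. In dimension three and higher it is strictly stronger than the $L^2$ inequality, in contrast with the even and the odd case.
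\end{abstract}

\maketitle

\section{Introduction}

Let $n\ge2$ and $K(x)=\Omega(x)/|x|^n$, where $\Omega\not\equiv0$ is real valued, homogeneous of degree $0$, and smooth with mean zero on the unit sphere $S$ of $\R^n$. Put $K_\ep=K\chi_{\{|x|>\ep\}}$ and
\[
T_\ep f=K_\ep*f,\qquad Tf=\lim_{\ep\to0}T_\ep f,\qquad T_*f=\sup_{\ep>0}|T_\ep f|.
\]
Cotlar's inequality bounds $T_*f$ by a multiple of $M(Tf)+Mf$, where $M$ is the Hardy--Littlewood maximal operator. The second term may be much larger than the first, and so one asks for which kernels
\begin{equation}\label{control}
\|T_*f\|_p\le C\,\|Tf\|_p,\qquad f\in L^p(\R^n).
\end{equation}
This question came out of work on the David--Semmes problem (see \cite{MV} and \cite{V}).

Expand $\Omega=\sum_{j\ge1}P_j$ on $S$, with $P_j$ a homogeneous harmonic polynomial of degree $j$. The symbol of $T$ is
\[
m(\xi)=\sum_{j\ge1}\gamma_j\frac{P_j(\xi)}{|\xi|^j},\qquad \gamma_j=i^{-j}\pi^{n/2}\frac{\Gamma(j/2)}{\Gamma((n+j)/2)}.
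\]
Mateu, Orobitg and Verdera \cite{MOV} proved that an even operator satisfies \eqref{control} with $p=2$ if and only if the first non-zero $P_j$ divides all the others and the quotient of $m$ by that polynomial has no zeros on $S$. In that case $T_*f\lesssim M(Tf)$. Together with P\'erez they obtained the same characterization for odd operators \cite{MOPV}, with $M^2=M\circ M$ in place of $M$. Bosch-Cam\'os, Mateu and Orobitg \cite{BMO} then took up the problem of describing the operators that satisfy \eqref{control} for $p\ne2$. For even and for odd kernels they showed that the answer is the same as for $p=2$, also with $A_p$ weights, which settled Question 1 of \cite{MOV}. Later work has made the constant independent of the dimension when $\Omega$ is a single spherical harmonic (see \cite{KW}, \cite{KK} and the references there). We know of no description of the kernels without parity that satisfy \eqref{control} for $p\neq2$.

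The pointwise form of the question was studied for the Cauchy integral on curves by Girela-Sarri\'on \cite{G} and Puliatti \cite{P}. In \cite{P} the identity $T^2=I$ is used to write a truncation as the integral of $Tf$ against the image under $T$ of the truncated kernel. All of this integral is bounded by $M^2(Tf)$ except for one explicit term. The inequality is then shown to be equivalent to a bound for that term, which measures how the curve bends.

Here we use that scheme to solve the $L^p$ problem for all smooth real kernels. Since $T$ need not be invertible, we apply the representation to each spherical harmonic separately. What is left over is a finite list of quotients $P_j/m$. The obstruction is again bending, this time of the curves along which the symbol is small.

Two definitions are needed. Let $\Pi$ be the greatest common divisor of the polynomials $P_j$, which may be constant, and write
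\[
P_j=\Pi\,Q_j,\qquad m=\Pi\,u.
\]
We will see in Section 2 that $u$ is smooth on $\R^n\setminus\{0\}$. A \emph{monomial curve} is a curve
\[
\Gamma(s)=s^{a_1}e_1+\dots+s^{a_n}e_n,\qquad 0<s<1,
\]
where $e_1,\dots,e_n$ is any basis of $\R^n$ and $0=a_1<a_2<\dots<a_n$ are integers. The point $\Gamma(s)$ is a vertex of the box
\[
\mathcal B(s)=\{\zeta_1s^{a_1}e_1+\dots+\zeta_ns^{a_n}e_n:\ |\zeta_i|\le1\}.
\]

\begin{theor*}
Let $T$ be a smooth homogeneous Calder\'on--Zygmund operator with real kernel. The following are equivalent.
\begin{enumerate}
\item[(i)] Inequality \eqref{control} holds for every $p\in(1,\infty)$.
\item[(ii)] Inequality \eqref{control} holds for some $p\in(1,\infty)$, $p\neq2$.
\item[(iii)] For some $p\in(1,\infty)$, $p\ne2$, one has $\|T_1f\|_p\le C\|Tf\|_p$ for $f\in L^p(\R^n)$.
\item[(iv)] For every monomial curve and every $j$,
\[
\max_{\mathcal B(s)}|Q_j|=O\big(|u(\Gamma(s))|\big)\quad\text{as }s\to0.
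\]
\end{enumerate}
\end{theor*}

Thus the set of exponents in $(1,\infty)$ for which \eqref{control} holds is empty, or $\{2\}$, or the whole interval. By \cite{BMO} the middle case does not occur for even or odd kernels. We will see that it does occur in every dimension $n\ge3$. Condition (iv) is trivially true if $u$ has no zeros, but it also allows $u$ to vanish. For complex kernels the equivalence of (i) and (ii) is false.

Condition (iv) is of the kind used to bound a polynomial below by its monomials in the method of Newton's polyhedron \cite{GV}, except that all linear coordinate systems take part. Its necessity rests on Fefferman's use of Besicovitch sets and of Meyer's lemma \cite{F}, which Kenig and Tomas \cite{KT} applied to rational multipliers. A degenerate denominator does not by itself make a multiplier unbounded for all $p\ne2$. To bridge this gap we use the theorem of Brelot and Choquet \cite{BC} that factors of harmonic polynomials change sign. Sign changes of such factors also play a role in \cite{MOV}.

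Section 2 contains a division lemma and the estimate for one spherical harmonic. In Section 3 we compare the truncations of $T$ with finitely many higher order Riesz transforms. Sections 4 and 5 prove that (iv) implies (i) and that (iii) implies (iv). The implications from (i) to (ii) and from (ii) to (iii) are obvious. Section 6 gives the examples just mentioned.

We write $\widehat f(\xi)=\int f(x)e^{-ix\cdot\xi}dx$, and $F(D)$ for the operator with symbol $F$. Constants may depend on $n$, $p$ and $\Omega$, and $A\lesssim B$ stands for $A\le CB$. The dot product of complex vectors is bilinear, and $\one=(1,\dots,1)$. Since $T$ and $T_*$ are bounded on $L^p$, it is enough to prove \eqref{control} for Schwartz functions.

\section{Two preliminary lemmas}

By Hilbert's basis theorem there is $N$ such that every $P_j$ lies in the polynomial ideal generated by $P_1,\dots,P_N$. We fix $N$ and set
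\[
P=(P_1,\dots,P_N),\qquad Q=(Q_1,\dots,Q_N).
\]
The components of $Q$ have no common factor, and every $Q_j$ is a combination of them with polynomial coefficients. Let $\mathcal I$ be the ideal generated by $P_1,\dots,P_N$ in the algebra $C^\infty(S)$ of complex valued smooth functions.

\begin{lemm}\label{division}
The ideal $\mathcal I$ is closed. For every $k$ there are $k'$ and $C$ such that each $h\in\mathcal I$ can be written as $h=\sum_{i\le N}w_iP_i$ with
\[
\|w_i\|_{C^k(S)}\le C\,\|h\|_{C^{k'}(S)}.
\]
\end{lemm}

\begin{proof}
Malgrange's theorem \cite[Chapter VI, Theorem 1.1]{M} says that finitely many real analytic functions on an open set $U\subset\R^n$ generate a closed ideal of $C^\infty(U)$. Take $U=\R^n\setminus\{0\}$ and extend functions on $S$ homogeneously of degree $0$. It follows that $\mathcal I$ is closed. Hence $(w_i)\mapsto\sum w_iP_i$ is a continuous surjection between the Fr\'echet spaces $C^\infty(S)^N$ and $\mathcal I$, and the estimate follows from the open mapping theorem.
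\end{proof}

Every $C^k(S)$ norm of $P_j$ decreases faster than any power of $j$. So the series for $m$ converges in $C^\infty(S)$ and $m\in\mathcal I$. By homogeneity there is a smooth map $v:\R^n\setminus\{0\}\to\C^N$ with
\begin{equation}\label{mv}
m=v\cdot P,\qquad u=v\cdot Q.
\end{equation}
In particular $u$ is smooth.

Let $R_j$ be the higher order Riesz transform with kernel $P_j(x)/|x|^{n+j}$. The next lemma is contained in \cite{MOV}, \cite{MOPV} and \cite[Section 4]{BMO}. We include the proof, which is the counterpart of the splitting in \cite[Section 2]{P}.

\begin{lemm}\label{oneharmonic}
There is $a=a(n)$ such that $(R_j)_*f\le Cj^aM^2(R_jf)$ for all $j$ and all $f\in L^2(\R^n)$.
\end{lemm}

\begin{proof}
Let $Y_1,\dots,Y_d$ be a real basis of the homogeneous harmonic polynomials of degree $j$, orthonormal for normalized surface measure. Let $K^l(x)=Y_l(x)/|x|^{n+j}$ and let $S_l$ be the corresponding singular integral. Since $\sum Y_l^2=d$ on $S$, we have $\sum S_l^2=d\gamma_j^2I$. Set
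\[
g=\frac1{d\gamma_j^2}\sum_{l=1}^dS_l(K^l_1).
\]
By Bochner's formula, truncating at level $1$ multiplies the symbol of every Riesz transform of order $j$ by one and the same radial function. That function is therefore $\widehat g$, and the truncation of $R_jf$ at level $1$ equals $g*R_jf$.

The numbers $d$, $|\gamma_j|^{-1}$ and $\|Y_l\|_{C^1(S)}$ grow at most polynomially in $j$. As $K^l_1\in L^2\cap L^\infty$, the standard bounds for $S_l$ give $\|g\|_2+\|g\|_{BMO}\le Cj^a$. The distribution $\sum S_l(\operatorname{p.v.}K^l)$ is supported at the origin. Hence, for $|x|>2$,
\[
|g(x)|=\frac1{d|\gamma_j|^2}\Big|\sum_l\int_{|y|<1}\big(K^l(x-y)-K^l(x)\big)K^l(y)\,dy\Big|\le\frac{Cj^a}{|x|^{n+1}}.
\]

By translation and dilation we only need to estimate $g*R_jf(0)$. Let $h(y)=R_jf(-y)$, let $U=\{|y|<2\}$ and let $g_U$ be the mean of $g$ on $U$. Then
\[
g*R_jf(0)=\int_U(g-g_U)h+g_U\int_Uh+\int_{\R^n\setminus U}gh.
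\]
The last two terms are at most $Cj^aMh(0)$. By the John--Nirenberg inequality and the duality between $\exp L$ and $L\log L$, the first is at most $Cj^a\|h\|_{L\log L(U)}$. Finally $\|h\|_{L\log L(U)}\lesssim M^2h(0)$ (see \cite{Pe}).
\end{proof}

\section{Reduction to finitely many Riesz transforms}

The first lemma of this section bounds $T_*$ by $R_1,\dots,R_N$. The second recovers these operators, on a bounded range of frequencies, from finitely many truncations of $T$.

\begin{lemm}\label{upper}
For $1<p<\infty$ one has $\|T_*f\|_p\le C\sum_{i\le N}\|R_if\|_p$.
\end{lemm}

\begin{proof}
By Lemma \ref{division}, $P_j=\sum_{i\le N}w_{ij}P_i$ on $S$ with $\|w_{ij}\|_{C^n}\le C\|P_j\|_{C^{k'}}$. Mikhlin's theorem gives $\|R_jf\|_p\le C\|P_j\|_{C^{k'}}\sum_{i\le N}\|R_if\|_p$. Now use $T_*f\le\sum_j(R_j)_*f$, Lemma \ref{oneharmonic} and the convergence of $\sum_jj^a\|P_j\|_{C^{k'}}$.
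\end{proof}

\begin{lemm}\label{lower}
Let $1<p<\infty$ and assume that $\|T_1f\|_p\le C\|Tf\|_p$. Then, for every $\phi\in C_c^\infty(\R^n\setminus\{0\})$,
\[
\|(\phi P_j)(D)f\|_p\le C_\phi\|Tf\|_p,\qquad j\le N.
\]
\end{lemm}

\begin{proof}
Expanding the exponential we get
\[
m(\xi)-\widehat{K_\ep}(\xi)=\int_{|x|<\ep}K(x)(e^{-ix\cdot\xi}-1)\,dx=\sum_{k\ge1}c_k\ep^kJ_k(\xi),
\]
where $c_k=(-i)^k/(k\,k!)$ and $J_k(\xi)=\int_S\Omega(y)(y\cdot\xi)^k\,dS(y)$. The Funk--Hecke formula gives
\begin{equation}\label{FH}
J_k(\xi)=\sum_{j\le k,\ k-j\text{ even}}c_{jk}|\xi|^{k-j}P_j(\xi),\qquad c_{kk}\neq0.
\end{equation}
So $J_k\in\mathcal I$, and $P_j$ is a combination of $J_1,\dots,J_j$ with polynomial coefficients.

Let $\Sigma\subset\R^n\setminus\{0\}$ be a compact spherical shell whose interior contains the support of $\phi$. For fixed $k'$ the norm $\|J_k\|_{C^{k'}(S)}$ grows polynomially in $k$. By Lemma \ref{division} and homogeneity, $J_k=\sum_{i\le N}w_{ki}J_i$ on $\Sigma$ with $\|w_{ki}\|_{C^{n+1}(\Sigma)}\le C^k$. Substitute this in the terms with $k>N$ and take $\ep=l\delta$. We obtain
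\[
m-\widehat{K_{l\delta}}=\sum_{k=1}^N\big(l^k+O(\delta)\big)\,c_k\delta^kJ_k,\qquad l=1,\dots,N,
\]
where $O(\delta)$ refers to the norm of $C^{n+1}(\Sigma)$.

The matrix $(l^k)_{l,k\le N}$ is invertible. For a small fixed $\delta$ we can thus solve for $J_1,\dots,J_N$, and then for $P_1,\dots,P_N$. This gives
\[
\phi P_j=\sum_{l=1}^N\psi_{jl}\,(m-\widehat{K_{l\delta}}),\qquad\psi_{jl}\in C_c^{n+1}(\R^n).
\]
Each $\psi_{jl}$ is the Fourier transform of an integrable function. By dilation the hypothesis holds for every $T_\ep$, and the lemma follows.
\end{proof}

\section{The proof of the Theorem: sufficiency}

Let $\ee=(e_1,\dots,e_n)$ be a basis and let $\xi_1,\dots,\xi_n$ be the corresponding coordinates. Write $Q(\xi)=\sum_{\alpha\in\mathcal A}c_\alpha\xi^\alpha$ with non-zero vectors $c_\alpha\in\R^N$, and define
\[
\rho_\ee(\xi)=\Big(\sum_{\alpha\in\mathcal A}\xi^{2\alpha}\Big)^{1/2}.
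\]
By \eqref{mv}, $|u|\le C_\ee\,\rho_\ee$ on $S$. Condition (iv) yields a converse.

\begin{lemm}\label{bases}
If \textup{(iv)} holds, then there are $c>0$ and a finite set $\mathcal F$ of bases such that
\[
|u(\xi)|\ge c\,\min_{\ee\in\mathcal F}\rho_\ee(\xi),\qquad\xi\in S.
\]
\end{lemm}

\begin{proof}
Suppose not. Then the open sets $\{\xi\in S:|u|<c\rho_\ee\}$, for all $c>0$ and all bases $\ee$, have the finite intersection property. This remains true if we add the complements of all hyperplanes through the origin. Let $\mathcal U$ be an ultrafilter on $S$ containing all these sets. Limits in $\xi$ will be taken along $\mathcal U$. Thus $\xi$ tends to a point of $S$, and $u/\rho_\ee\to0$ for every basis $\ee$.

We first choose the basis. Every non-zero space of linear forms contains a form $l$ such that $l'/l$ has a finite limit for all $l'$ in the space. Indeed, among finitely many spanning forms one has the largest modulus on a set of $\mathcal U$. Starting with the space of all forms, take such an $l$ as the next coordinate and repeat with the subspace $\{l':l'/l\to0\}$, which has codimension one. We get coordinates with $\xi_{i+1}/\xi_i\to0$. After multiplying them by constants, they are positive on a set of $\mathcal U$ and $\xi\to e_1$.

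In the same way choose $\alpha^0\in\mathcal A$ so that $\lambda_\alpha=\lim\xi^{\alpha-\alpha^0}$ is finite for all $\alpha\in\mathcal A$. From $u/\rho_\ee\to0$ and \eqref{mv} we get
\begin{equation}\label{cancel}
\sum_{\alpha\in\mathcal A}\lambda_\alpha\,v(e_1)\cdot c_\alpha=0.
\end{equation}

We now reproduce this cancellation on a monomial curve. Let $W$ be the span of $(1,0,\dots,0)$ and of the vectors $\alpha-\alpha^0$ with $\lambda_\alpha>0$. Split $x=(-\log\xi_i)_i$ as $x'+x''$, with $x'\in W$ and $x''\perp W$. The products of $x$ with the vectors spanning $W$ have finite limits, so $x'$ has a finite limit $x^0$. The numbers $\eta_i=\exp(-x^0_i)$ satisfy $\eta_1=1$, and $\eta^{\alpha-\alpha^0}=\lambda_\alpha$ whenever $\lambda_\alpha>0$. Moreover
\[
x''_{i+1}-x''_i\to+\infty,\qquad x''\cdot(\alpha-\alpha^0)\to+\infty\quad\text{if }\lambda_\alpha=0.
\]
Rational points are dense in $W^\perp$. Hence there is an integer vector $a\perp W$ with $0=a_1<\dots<a_n$ and with $a\cdot(\alpha-\alpha^0)>0$ whenever $\lambda_\alpha=0$.

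Let $\Gamma(s)=\sum s^{a_i}\eta_ie_i$ and $d=a\cdot\alpha^0$. As $s\to0$, the quantity $s^{-d}u(\Gamma(s))$ tends to $\eta^{\alpha^0}$ times the sum in \eqref{cancel}, that is, to $0$. On the other hand $\max_{\mathcal B(s)}|Q|\gtrsim s^d$, because the maximum of a polynomial of given degree on the unit cube controls each of its coefficients. This contradicts (iv).
\end{proof}

\begin{proof}[Proof that \textup{(iv)} implies \textup{(i)}]
In this proof all functions are restricted to $S$ and then extended homogeneously of degree $0$. Fix $\ee\in\mathcal F$ and let $\mathcal J$ be the ideal of $C^\infty(S)$ generated by the monomials $\xi^\alpha$, $\alpha\in\mathcal A$. The operators $\xi_i\partial_i$, in the coordinates of $\ee$, are derivations of $C^\infty(S)$. They preserve $\mathcal J$, since
\[
\xi_i\partial_i\frac{\xi^\alpha}{|\xi|^{|\alpha|}}=\big(\alpha_i-|\alpha|\,\xi_i\partial_i\log|\xi|\big)\frac{\xi^\alpha}{|\xi|^{|\alpha|}}.
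\]
The functions $Q_j$, $u$ and $\bar u$ belong to $\mathcal J$, whose elements are $O(\rho_\ee)$. The functions $|u|^2$ and $\rho_\ee^2$ belong to $\mathcal J^2$, whose elements are $O(\rho_\ee^2)$. Therefore, off the coordinate hyperplanes, $|u|^2/\rho_\ee^2$ is bounded together with all its iterated derivatives $\xi_i\partial_i$. The same is true of $Q_j/u$ on the set where $|u|>c\rho_\ee/4$.

Let $\theta$ be smooth, equal to $0$ on $(-\infty,c^2/4]$ and to $1$ on $[c^2,\infty)$, and put $\theta_\ee=\theta(|u|^2/\rho_\ee^2)$. Both $h=\theta_\ee$ and $h=\theta_\ee Q_j/u$ satisfy $|\xi^\beta\partial^\beta h|\le C_\beta$ for all $\beta$. By the Marcinkiewicz theorem \cite[Chapter IV, \S6]{S1} they are Fourier multipliers of $L^p$ for $1<p<\infty$, a property that does not depend on the linear coordinates.

By Lemma \ref{bases}, $\prod_{\ee\in\mathcal F}(1-\theta_\ee)=0$ almost everywhere. Ordering $\mathcal F$ in any way, we see that
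\[
\frac{Q_j}u=\sum_{\ee\in\mathcal F}\frac{\theta_\ee Q_j}u\prod_{\ee'<\ee}(1-\theta_{\ee'})
\]
is a multiplier of $L^p$. The symbol of $R_j$ is $\gamma_j(Q_j/u)\,m$, so $\|R_jf\|_p\lesssim\|Tf\|_p$ for $j\le N$. Lemma \ref{upper} gives \eqref{control}.
\end{proof}

\section{The proof of the Theorem: necessity}

Fix $1<p<\infty$. We call a family of pairs $(F,G)$ of smooth functions on $\R^d$ \emph{admissible} if there is $C$ such that
\begin{equation}\label{adm}
\Big\|\Big(\sum_k|F_k(D)f_k|^2\Big)^{1/2}\Big\|_p\le C\,\Big\|\Big(\sum_k|G_k(D)f_k|^2\Big)^{1/2}\Big\|_p
\end{equation}
for every finite list of pairs $(F_k,G_k)$ from the family, repetitions allowed, and all $f_k$ with $\widehat{f_k}\in C_c^\infty$. We use pairs instead of quotients because the range of $T$ need not be dense in $L^p$. The following operations preserve \eqref{adm} with the same constant.
\begin{enumerate}
\item[(A)] Translating each pair and multiplying it by a scalar, where the translation and the scalar may depend on $k$.
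\item[(B)] Passing to limits in $C^\infty_{\rm loc}$.
\item[(C)] Composing all pairs with one injective linear map $E:\R^{d'}\to\R^d$.
\end{enumerate}
For (A), multiply $f_k$ by a character and a scalar. In (B) the functions in \eqref{adm} converge in the Schwartz class. If $E$ is invertible, (C) is a change of variables. Otherwise complete $E$ to invertible maps $(\zeta',\zeta'')\mapsto E\zeta'+\ep E'\zeta''$, let $\ep\to0$, and test on functions $f_k(x')g(x'')$.

Assume that $\|T_1f\|_p\le C\|Tf\|_p$. Apply Lemma \ref{lower} to $\phi(D)\sum\pm f_k$ and average over the signs. By Khintchine's inequality the single pair $(\phi^2P_j,\phi m)$ is admissible, for each $j\le N$. Translating it to a point, composing with $\ep I$ and letting $\ep\to0$, we find that
\begin{equation}\label{dom}
|P|\lesssim|m|\quad\text{and hence}\quad|Q|\lesssim|u|
\end{equation}
on compact subsets of $\R^n\setminus\{0\}$.

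We need three lemmas. The first two show that a degenerate monomial curve forces the direction of $P$ to vary on a very small part of some box. The third is the Besicovitch obstruction.

\begin{lemm}\label{sign}
Let $\Phi(t,z)$ be a real polynomial on $\R\times\R^n$ that divides a non-zero real polynomial harmonic in $z$. Assume that $\Phi$ depends on $t$, but that its part of highest degree in $z$ does not. Then $\Phi(t_1,z^0)<0<\Phi(t_2,z^0)$ for some $t_1,t_2\in\R$ and $z^0\in\R^n$.
\end{lemm}

\begin{proof}
Let $\Phi^*(z)$ be the part of highest degree in $z$. Fixing a $t$ for which the harmonic multiple is not zero, we see that $\Phi^*$ divides a homogeneous harmonic polynomial $Y\ne0$. Every non-constant factor $h$ of $Y$ changes sign \cite{BC}, because $Y$ is orthogonal on $S$ to polynomials of lower degree and so $\int_Sh\,(Y/h)^2=0$.

A polynomial changes sign if its part of highest degree does. Hence, for every $t$, all non-constant factors of $\Phi(t,\cdot)$ change sign. In particular $\Phi(t,\cdot)$ has no repeated factor.

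Choose $t_1,t_2$ with $\Phi(t_1,\cdot)\ne\Phi(t_2,\cdot)$. These polynomials have the same part of highest degree, so they are not proportional. Their product is therefore of the form $hg$, where $h$ is irreducible, changes sign and does not divide $g$. Any polynomial that vanishes at all real zeros of an irreducible sign-changing polynomial is a multiple of it \cite[Theorem 4.5.1]{BCR}. Applying this to $g\,\partial_ih$, where $\partial_ih\not\equiv0$, we find a real zero of $h$ at which $g\,\partial_ih\neq0$. Near that point $hg$ takes negative values. The lemma follows, after exchanging $t_1$ and $t_2$ if necessary.
\end{proof}

Let $\KK$ be the field of convergent real Puiseux series in a small variable $s>0$, ordered by their sign for small $s$. By the Newton--Puiseux theorem $\KK$ is real closed, so polynomials over $\KK$ have the intermediate value property. Suppose that a scalar or vector polynomial $F_s$ satisfies $F_s=s^d(F_0+o(1))$ coefficientwise as $s\to0$, with $F_0\ne0$. Then we write $\ord F_s=d$ and $\ini F_s=F_0$, and we put $\ord0=\infty$. The operation $\ini$ is multiplicative.

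\begin{lemm}\label{blowup}
Assume that $\max_{\mathcal B(s)}|Q|$ is not $O(|Q(\Gamma(s))|)$ for some monomial curve. Then there are linear coordinates in $\R^n$, a diagonal matrix $B$ with entries $0=b_1<\dots<b_n$, an arc $\sigma\in\KK^n$ with $\sigma(s)=s^B(\one+o(1))$, and $r>0$ such that
\[
L(\zeta)=\ini P\big(\sigma(s)+s^{r+B}\zeta\big)
\]
has two linearly independent components.
\end{lemm}

\begin{proof}
\emph{Step 1. A change of sign.} Put $E_s\zeta=\sum\zeta_is^{a_i}e_i$ and write
\[
Q(E_s\zeta)=s^d(H(\zeta)+O(s)),\qquad H\not\equiv0.
\]
The hypothesis says that $H(\one)=0$. Choose $\omega\in\R^n$ with $H(\one+t\omega)=t^kw+O(t^{k+1})$, where $w\neq0$ and $k\ge1$. Set $\nu=1/(2k)$ and $\eta=s^\nu E_s\omega$. Then $\ini Q(\Gamma+t\eta)=t^kw$. Since the $a_i$ are distinct,
\begin{equation}\label{small}
\ord l(\eta)\ge\ord l(\Gamma)+\nu
\end{equation}
for every non-zero real linear form $l$.

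For $\beta\ge0$ consider the polynomial
\[
\Lambda_\beta(t,z)=\ini Q(\Gamma+t\eta+s^\beta z),\qquad(t,z)\in\R\times\R^n.
\]
If $Q(\Gamma+t\eta+z)=\sum c_{i\alpha}(s)t^iz^\alpha$, then $\Lambda_\beta$ is the sum of the terms $(\ini c_{i\alpha})t^iz^\alpha$ for which $\ord c_{i\alpha}+\beta|\alpha|$ is least. Now $\Lambda_0=Q(e_1+z)$ does not contain $t$, while $\Lambda_\beta=t^kw$ for large $\beta$. Fix the smallest $\beta$ for which $\Lambda_\beta$ contains $t$. It is positive and rational. For $\beta'$ slightly smaller than $\beta$, the polynomial $\Lambda_{\beta'}$ is the part of $\Lambda_\beta$ of highest degree in $z$. That part is therefore free of $t$.

Choose $y\in\R^N$ orthogonal to none of the non-zero coefficients of $\Lambda_\beta$, and let $\Phi=y\cdot\Lambda_\beta$. Since $y\cdot P=\Pi\,(y\cdot Q)$, the polynomial $\Phi$ divides
\[
\ini\,(y\cdot P)(\Gamma+t\eta+s^\beta z),
\]
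which is non-zero and harmonic in $z$. Lemma \ref{sign} gives $\Phi(t_1,z^0)<0<\Phi(t_2,z^0)$.

\emph{Step 2. Two close arcs.} The components of $Q$ remain without common factor over $\KK$. By an affine change of variables, so do the components of $Q(\Gamma+t\eta+s^\beta z)$ in $\KK[z,t]$, and by Gauss's lemma also in $\KK(z)[t]$. B\'ezout's identity, with denominators cleared, shows that the ideal they generate in $\KK[z,t]$ contains a non-zero $\mathcal E\in\KK[z]$. Moving $z^0$ slightly, we may assume that $(\ini\mathcal E)(z^0)\ne0$.

Choose distinct rationals $\nu_1,\dots,\nu_n\in(0,\nu)$ such that no power $s^{\beta+\nu_i}$ occurs in $\Gamma$ or $\eta$. Set
\[
z(s)=z^0+\sum_is^{\nu_i}e_i,\qquad\sigma_t=\Gamma+t\eta+s^\beta z(s).
\]
In $\KK$ we have $y\cdot Q(\sigma_{t_1})<0<y\cdot Q(\sigma_{t_2})$. So $y\cdot Q(\sigma_\tau)=0$ for some $\tau\in\KK$ between $t_1$ and $t_2$. Also $Q(\sigma_\tau)\ne0$, because $\mathcal E(z(s))\neq0$. Thus $\ini Q(\sigma_\tau)$ is a non-zero vector orthogonal to $y$, while $\ini Q(\sigma_{t_1})=\Lambda_\beta(t_1,z^0)$ is not orthogonal to $y$. Hence
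\begin{equation}\label{indep}
\ini Q(\sigma_{t_1})\ \text{ and }\ \ini Q(\sigma_\tau)\ \text{ are linearly independent.}
\end{equation}

We claim that $\ord l(\sigma_{t_1})<\ord l(\eta)$ for every non-zero real linear form $l$. If $\ord l(\Gamma)<\beta$, the left side equals $\ord l(\Gamma)$ and we use \eqref{small}. Otherwise the right side is at least $\beta+\nu$. The left side is smaller, since $l(\sigma_{t_1})$ contains a non-zero term $l(e_i)s^{\beta+\nu_i}$ that nothing cancels.

In particular $l(\sigma_{t_1})\neq0$ for all $l\ne0$. Gaussian elimination then gives real linear coordinates in which $\sigma_{t_1}=s^B(\one+o(1))$ with $b_1<\dots<b_n$. Here $b_1=0$, because $\sigma_{t_1}\to e_1$. Since $\tau$ is bounded, the claim gives $r_0>0$ with
\begin{equation}\label{close}
s^{-B}(\sigma_\tau-\sigma_{t_1})=O(s^{r_0}).
\end{equation}
So we also have $\sigma_\tau=s^B(\one+o(1))$.

\emph{Step 3. The scale.} For $\sigma\in\{\sigma_{t_1},\sigma_\tau\}$ and $r>0$ let $L^\sigma_r=\ini Q(\sigma+s^{r+B}\zeta)$. Suppose that the coefficients of each $L^\sigma_r$ span only a line of $\R^N$. As in Step 1, for $r'$ near $r$ the terms of $L^\sigma_{r'}$ are among those of $L^\sigma_r$. So the line is locally constant in $r$, and hence constant. For large $r$ it is spanned by $\ini Q(\sigma)$. For $r<r_0$ the two arcs give the same polynomial $L^\sigma_r$, by \eqref{close}. This contradicts \eqref{indep}.

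Therefore some $L^\sigma_r$ has two linearly independent components. So does its product with $\ini\Pi(\sigma+s^{r+B}\zeta)$, which is $L$.
\end{proof}

\begin{lemm}\label{kakeya}
Let $F$ and $G\not\equiv0$ be complex polynomials in one variable such that $F/G$ is bounded on $\R$ and not constant. If $p\ne2$, then the family
\[
\big(F(\xi_1-\mu\xi_2),\,G(\xi_1-\mu\xi_2)\big),\qquad\mu\in\R,
\]
is not admissible on $\R^2$.
\end{lemm}

\begin{proof}
We follow \cite{F} and \cite{KT}. By partial fractions, $F/G$ is a constant plus $\widehat\kappa$, where $\kappa\in L^1(\R)$ is not zero and is an exponential polynomial on each half-line. The operator with symbol $\widehat\kappa(\xi_1-\mu\xi_2)$ is
\[
S_\mu h(x)=\int\kappa(t)\,h\big(x-t(1,-\mu)\big)\,dt.
\]
If the family were admissible, we would have
\begin{equation}\label{meyer}
\Big\|\Big(\sum_k|S_{\mu_k}h_k|^2\Big)^{1/2}\Big\|_p\le C\,\Big\|\Big(\sum_k|h_k|^2\Big)^{1/2}\Big\|_p
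\end{equation}
whenever $\widehat{h_k}\in C_c^\infty$ vanishes near the finitely many parallel lines $G(\xi_1-\mu_k\xi_2)=0$. Such functions are dense in $L^p$, so \eqref{meyer} would hold for all $h_k\in L^p$.

Transposition and the reflection $x\mapsto-x$ both replace $\kappa(t)$ by $\kappa(-t)$. We may thus assume that $p<2$ and that $\kappa\not\equiv0$ on $(0,\infty)$. Then $\kappa(t)$ is asymptotic to a non-zero monomial as $t\to0^+$. After a dilation and a multiplication by a constant, $\operatorname{Re}\kappa\ge1$ on $[1/2,3]$.

Let $\ep>0$. Besicovitch's construction \cite[Chapter X, Theorem 1]{S2} gives finitely many rectangles $\mathcal R_k$, with a side of length $1$ parallel to a unit vector $\omega_k$, such that $\sum|\mathcal R_k|=1$, $|\bigcup\mathcal R_k|<\ep$, and the translates $\mathcal R_k+2\omega_k$ are disjoint. Keep a subfamily of total area at least $1/4$ whose directions lie in one quadrant. Rotate it so that $\omega_k$ is a positive multiple of $(1,-\mu_k)$ with $|\mu_k|\le1$.

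For $x\in\mathcal R_k+2\omega_k$, the set of $t$ with $x-t(1,-\mu_k)\in\mathcal R_k$ is a subinterval of $[1/2,3]$ of length at least $1/2$. So $|S_{\mu_k}\chi_{\mathcal R_k}(x)|\ge1/2$. By \eqref{meyer} and H\"older's inequality,
\[
1\lesssim\int\Big(\sum_k\chi_{\mathcal R_k}\Big)^{p/2}\le\ep^{1-p/2},
\]
which is false for small $\ep$.
\end{proof}

\begin{proof}[Proof that \textup{(iii)} implies \textup{(iv)}]
Assume that (iii) holds and (iv) fails. Every $Q_j$ is $O(|Q|)$ on bounded sets, so by \eqref{dom} Lemma \ref{blowup} applies. We work in the coordinates it provides. Let $\xi^0=\sigma(0)\ne0$ and take $\phi=1$ near $\xi^0$. For a suitable $d$ we have, by \eqref{mv},
\[
s^{-d}P(\sigma(s)+s^{r+B}\zeta)\to L(\zeta),\qquad s^{-d}m(\sigma(s)+s^{r+B}\zeta)\to L_0(\zeta):=v(\xi^0)\cdot L(\zeta)
\]
in $C^\infty_{\rm loc}$. By \eqref{dom}, $|L|\lesssim|L_0|$. As $L$ has two independent components, there is $j$ such that the bounded rational function $q=L_j/L_0$ is not constant.

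For each $\lambda>0$ translate the pair $(\phi^2P_j,\phi m)$ to $\sigma(\lambda s)$ and multiply it by $(\lambda s)^{-d}$. Compose all these pairs with $s^{r+B}=(\lambda s)^{r+B}\lambda^{-r-B}$ and let $s\to0$. We conclude that the family
\begin{equation}\label{family}
(L_j,L_0)\circ\lambda^{-r-B},\qquad\lambda>0,
\end{equation}
is admissible.

Let $V=\{w\in\R^n:\partial_wq\equiv0\}$, a proper subspace of $\R^n$. Each component of $P$ is homogeneous, and for real $t$
\[
(1+ts^r)(\sigma+s^{r+B}\zeta)=\sigma+s^{r+B}(\zeta+t\one+o(1)).
\]
Hence $L(\zeta+t\one)=L(\zeta)$ and $\one\in V$. The vectors $\one,B\one,\dots,B^{n-1}\one$ span $\R^n$, because the $b_i$ are distinct. So there is $w\in V$ with $Bw\notin V$.

We next make the pair itself invariant under $V$. Write $(L_j,L_0)=h\,(F_0,G_0)$ with $F_0,G_0$ coprime polynomials. A translation by an element of $V$ preserves $F_0/G_0$ and the parts of highest degree, so it preserves $F_0$ and $G_0$. Given $w'\in V$, let $k$ be the degree of $h(\zeta+tw')$ in $t$. As $t\to\infty$, the polynomial $t^{-k}h(\zeta+tw')$ tends to $\partial_{w'}^kh/k!$, which is non-zero and invariant along $w'$. By (A) and (B) we may substitute it for $h$ in \eqref{family}. Doing this for each vector of a basis of $V$, we obtain a $V$-invariant pair $(F_1,G_1)$ with quotient $q$ for which the family $(F_1,G_1)\circ\lambda^{-r-B}$ is admissible.

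Choose $\zeta^0$ with $G_1(\zeta^0)\neq0$ and $\partial_{Bw}q(\zeta^0)\ne0$, and set
\[
(F,G)(t)=(F_1,G_1)(\zeta^0+tBw).
\]
Then $F/G$ is bounded and not constant. Take $\lambda=e^{\ep\mu}$, translate the pairs of the last family to $\zeta^0$, and compose them with the injective map $(\xi_1,\xi_2)\mapsto\xi_1Bw+\xi_2w/\ep$. We have
\[
e^{-\ep\mu(r+B)}\Big(\zeta^0+\xi_1Bw+\frac{\xi_2}\ep w\Big)=\zeta^0+(\xi_1-\mu\xi_2)Bw+\Big(\frac1\ep-\mu r\Big)\xi_2w+O(\ep),
\]
where the error is an affine map with coefficients $O(\ep)$. The multiple of $w$ does not affect $(F_1,G_1)$. Letting $\ep\to0$ we find that the family of Lemma \ref{kakeya} is admissible. Since $p\neq2$, this is a contradiction, and the Theorem is proved.
\end{proof}

\begin{rem*}
By Lemma \ref{bases}, if \eqref{control} holds for some $p\ne2$, then $|u|$ is comparable on $S$ to $\min_{\ee\in\mathcal F}\rho_\ee$. In particular the zeros of $u$, together with the origin, form a finite union of linear subspaces. The second example below shows that this is not sufficient.
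\end{rem*}

\section{Three examples}

In the first two examples $n\ge3$ and $\Omega$ is the sum of an even and an odd harmonic polynomial without common factor. Then $u=m$. The constant $\gamma_j$ is real for even $j$ and imaginary for odd $j$, so $|m|$ and $|P|$ are comparable on compact subsets of $\R^n\setminus\{0\}$. By Lemma \ref{upper} and Plancherel's theorem, \eqref{control} holds for $p=2$.

\subsection*{Control for every $p$, although $u$ has zeros}
Let $\Omega=x_1+x_2x_3$ on $S$. Every linear form $l$ satisfies $\max_{\mathcal B(s)}|l|=O(|l(\Gamma(s))|)$ along every monomial curve. Both harmonics are products of linear forms, so (iv) holds. Hence \eqref{control} is true for $1<p<\infty$. Yet $u$ vanishes at $(0,1,0,\dots,0)$, and the first harmonic does not divide the second.

\subsection*{Control for $p=2$ only}
Let $\Omega=P_2+P_3$, with
\[
P_2=x_1x_3+x_1^2-x_2^2,\qquad P_3=x_2^3-3x_1^2x_2.
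\]
These are coprime, since $P_2$ is irreducible and $P_3$ is a product of linear forms. Consider the monomial curve with $x_1=s^2$, $x_2=s$, $x_3=1$ and $x_i=s^{i-1}$ for $i\ge4$. On it $P_2=s^4$ and $P_3=s^3-3s^5$, so $u(\Gamma(s))=O(s^3)$. But $\mathcal B(s)$ contains $(0,s,1,0,\dots,0)$, where $P_2=-s^2$. Thus (iv) fails, and \eqref{control} holds only for $p=2$.

For $n=3$ this symbol has only finitely many zeros on $S$. The failure comes from the nodal curve of $P_2$ in the plane $x_3=1$. It leaves its tangent at the rate $s^2$, while the symbol on it is as small as $s^3$.

\subsection*{A complex kernel with an intermediate range}
Identify $\R^8$ with $\C^4$, write $\xi=(z_1,z_2,z_3,z_4)$, and let $Z=z_1z_2+z_3z_4$. Both $Z$ and $\bar Z^2$ are harmonic. Let $T$ be the operator with symbol
\[
m=\frac Z{|\xi|^2}+\ep\frac{\bar Z^2}{|\xi|^4}=\frac Z{|\xi|^2}(1+\ep q),\qquad q=\frac{\bar Z^2}{Z|\xi|^2}.
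\]
We show that, for small $\ep>0$, inequality \eqref{control} holds for all $p$ near $2$ and fails for $p>6$. The proof of Lemma \ref{oneharmonic} does not use that $P_j$ is real. Lemma \ref{lower} also holds here, with $N=4$, because \eqref{FH} gives the functions $w_{ki}$ directly.

Split $q$ smoothly into homogeneous pieces on which $|Z|/|\xi|^2$ is about $2^{-l}$. The $l$-th piece has multiplier norm $O(2^{-l})$ on $L^2$, and $O(2^{8l})$ on $L^4$ by Mikhlin's theorem. By interpolation $q$ is a multiplier of $L^{p_0}$ for some $p_0>2$. Choose $\ep$ so that $\ep q$ has multiplier norm less than $1$ there. Then $1/(1+\ep q)$ and $q/(1+\ep q)$ are multipliers of $L^p$ for $p_0'\le p\le p_0$, and Lemma \ref{oneharmonic} gives \eqref{control} in that range.

Now assume \eqref{control} for some $p>2$. Take $\psi(w)=(w/|w|)^3\psi_0(|w|)$, with $0\le\psi_0\in C_c^\infty(1,2)$, and $0\le\psi_1\in C_c^\infty(\C^2)$, neither of them identically zero. On the affine subspace $z_2=1$ define, for small $\delta>0$,
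\[
\widehat h=\psi(Z/\delta)\,\psi_1(z_3,z_4),\qquad\widehat g=\frac{\bar Z^2}m\,\widehat h.
\]
Lemma \ref{lower} and the operations (A) and (C) give $\|g\|_p\lesssim\|h\|_p$ on $\C^3$.

We have $\widehat g=|\xi|^2|Z|\,|\widehat h|\,(1+O(\delta))$, with support in a fixed compact set. Hence $\|g\|_p\gtrsim|g(0)|\gtrsim\delta^3$. Next use $Z$ as a variable in place of $z_1$, and write $z'=(z_3,z_4)$. With $\langle\,,\rangle$ the real inner product,
\[
|h(w_1,w')|=C\delta^2\,|\widehat\psi(-\delta w_1)|\,\Big|\int e^{i\langle w',z'\rangle-i\langle w_1,z_3z_4\rangle}\psi_1(z')\,dz'\Big|.
\]
The quadratic part of the phase has four eigenvalues of modulus $|w_1|/2$, so the integral is $O(|w_1|^{-2})$ uniformly in $w'$. The moments of $\psi$ of order $0$ and $1$ vanish, so $|\widehat\psi(w)|\lesssim|w|^2$. Therefore $\|h\|_\infty\lesssim\delta^4$. Since $\|h\|_2\lesssim\delta$, we get $\delta^3\lesssim\|h\|_p\lesssim\delta^{4-6/p}$, which forces $p\le6$.

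\subsection*{Final remarks}
In the plane, homogeneous polynomials without common factor have no common zero on $S$, and (iv) simply says that $u$ has no zeros. The derivation of \eqref{dom} is valid for $p=2$ as well. So the exponent $2$ is not exceptional in the plane, and the restriction $n\ge3$ in the second example is necessary.

The last example shows that the kernel must be real in the Theorem. This hypothesis enters in an essential way through the change of sign in Lemmas \ref{sign} and \ref{blowup}. We do not describe here the ranges of $p$ that can occur for complex kernels.

\begin{thebibliography}{MOPV}

\bibitem[BCR]{BCR} J. Bochnak, M. Coste and M.-F. Roy, \emph{Real algebraic geometry}, Springer, 1998.

\bibitem[BMO]{BMO} A. Bosch-Cam\'os, J. Mateu and J. Orobitg, \emph{$L^p$ estimates for the maximal singular integral in terms of the singular integral}, J. Anal. Math. 126 (2015), 287--306.

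\bibitem[BC]{BC} M. Brelot and G. Choquet, \emph{Polyn\^omes harmoniques et polyharmoniques}, Second colloque sur les \'equations aux d\'eriv\'ees partielles (Bruxelles, 1954), 45--66.

\bibitem[F]{F} C. Fefferman, \emph{The multiplier problem for the ball}, Ann. of Math. 94 (1971), 330--336.

\bibitem[GV]{GV} S. Gindikin and L. R. Volevich, \emph{The method of Newton's polyhedron in the theory of partial differential equations}, Kluwer, 1992.

\bibitem[G]{G} D. Girela-Sarri\'on, \emph{Counterexamples to some pointwise estimates of the maximal Cauchy transform in terms of the Cauchy transform}, Ann. Acad. Sci. Fenn. Math. 38 (2013), 657--675.

\bibitem[KT]{KT} C. E. Kenig and P. A. Tomas, \emph{$L^p$ behavior of certain second order partial differential operators}, Trans. Amer. Math. Soc. 262 (1980), 521--531.

\bibitem[KK]{KK} M. Kucharski and M. Kwa\'snicki, \emph{Shorter proof of dimension-free $L^p$ estimates for maximal Riesz transforms}, arXiv:2609.11537.

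\bibitem[KW]{KW} M. Kucharski and B. Wr\'obel, \emph{A dimension-free estimate on $L^2$ for the maximal Riesz transform in terms of the Riesz transform}, Math. Ann. 386 (2023), 1017--1039.

\bibitem[M]{M} B. Malgrange, \emph{Ideals of differentiable functions}, Oxford University Press, 1966.

\bibitem[MOPV]{MOPV} J. Mateu, J. Orobitg, C. P\'erez and J. Verdera, \emph{New estimates for the maximal singular integral}, Int. Math. Res. Not. (2010), 3658--3722.

\bibitem[MOV]{MOV} J. Mateu, J. Orobitg and J. Verdera, \emph{Estimates for the maximal singular integral in terms of the singular integral: the case of even kernels}, Ann. of Math. 174 (2011), 1429--1483.

\bibitem[MV]{MV} J. Mateu and J. Verdera, \emph{$L^p$ and weak $L^1$ estimates for the maximal Riesz transform and the maximal Beurling transform}, Math. Res. Lett. 13 (2006), 957--966.

\bibitem[Pe]{Pe} C. P\'erez, \emph{Endpoint estimates for commutators of singular integral operators}, J. Funct. Anal. 128 (1995), 163--185.

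\bibitem[P]{P} C. Puliatti, \emph{Estimates for the maximal Cauchy integral on chord-arc curves}, arXiv:1711.10324.

\bibitem[S1]{S1} E. M. Stein, \emph{Singular integrals and differentiability properties of functions}, Princeton University Press, 1970.

\bibitem[S2]{S2} E. M. Stein, \emph{Harmonic analysis: real-variable methods, orthogonality, and oscillatory integrals}, Princeton University Press, 1993.

\bibitem[V]{V} J. Verdera, \emph{The maximal singular integral: estimates in terms of the singular integral}, arXiv:1207.2407.

\end{thebibliography}

\end{document}
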